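# A short proof of the classification of nonnegatively curved fixed point homogeneous 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galaz-García and Spindeler proved that a closed, simply connected, nonnegatively curved, fixed point homogeneous 5-manifold is diffeomorphic to $S^5$ or to an $S^3$-bundle over $S^2$. We give a short proof that uses no double disc bundle decomposition and no classification of 3-manifolds.

## 1. Introduction

An effective isometric action of a compact Lie group $G$ with $\dim G>0$ is *fixed point homogeneous* if $G$ acts transitively on a normal sphere to some component $F$ of its fixed point set.

**Theorem** (Galaz-García–Spindeler [GGS]). *Let $M$ be a closed, simply connected Riemannian 5-manifold with $\sec\ge0$ and a fixed point homogeneous $G$-action. Then the identity component $G^0$ is $SO(5)$, $SO(4)$, $U(2)$, $SU(2)$, $SO(3)$ or $S^1$.*

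*(a) In the first four cases, $M$ is diffeomorphic to $S^5$.*

*(b) In the last two cases, $M$ is diffeomorphic to $S^5$ or to one of the two $S^3$-bundles over $S^2$.*

The list in [GGS] omits $U(2)$ and disconnected groups, which one may replace by subgroups.

**Previous proofs.** The main case is $G=S^1$. In [GGS], a case analysis of the isotropy groups and of the set farthest from $F$ produces a smooth submanifold $N$, such that $M$ is a union of disc bundles $D(F)\cup D(N)$. The authors show that $N$ is orientable and of dimension 1 or 3. They then compute $\pi_2(M)$ by a second case analysis, using an auxiliary torus action, an 11-dimensional bundle over $M$, and Hamilton's classification of nonnegatively curved 3-manifolds. For $SO(3)$ they cite the Poincaré conjecture and the double soul theorem.

The only other route I know goes through two later, more general theorems. Spindeler [Sp1, Sp2] obtained the decomposition in all dimensions, by a delicate soul construction in the orbit space. DeVito, Galaz-García and Kerin [DGK, Theorem B] showed that a simply connected 5-dimensional double disc bundle is one of the three manifolds above or the Wu manifold $SU(3)/SO(3)$. One must then still exclude the Wu manifold and prove (a).

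**What is new.** The contribution is the proof for circle actions. Put $W=M\setminus F$. There are two cases.

* If the action on $W$ is free, the orbit space is smooth and the classical soul theorem applies.
* If it is not free, an exact sequence shows that $H_2(M)$ is infinite. A second one shows that $H_2(M)$ is cyclic whenever $H^3(W)$ is. We prove that $H^3(W)$ is cyclic by a dimension count on the set farthest from $F$.

That set is never shown to be a manifold, and no submanifold $N$ is constructed. The case $SO(3)$ follows by restricting to a circle, and (a) needs no curvature. No result of [GGS], [Sp1], [Sp2] or [DGK] is used. The argument gives the full theorem, but does not recover the decomposition.

## 2. Classical tools

Coefficients are integral unless indicated, and "cyclic" includes the trivial group. Besides basic algebraic topology, Riemannian geometry and transformation groups [Br], we use the following.

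**(T1)** [Sm, Ba] A closed, simply connected smooth 5-manifold with $H_2=0$ is diffeomorphic to $S^5$. If $H_2\cong\mathbb Z$, it is diffeomorphic to one of the two $S^3$-bundles over $S^2$.

**(T2)** (Soul theorem [CG]; see [Wo] for this formulation.) A compact connected Riemannian manifold with $\sec\ge0$ and nonempty totally geodesic boundary is homeomorphic to a disc bundle over a closed manifold.

**(T3)** [BBI, Chapter 10] The quotient of a closed Riemannian manifold by a compact group of isometries is an Alexandrov space, and so is any closed convex subset of it. In an Alexandrov space, shortest paths do not branch. An Alexandrov space of Hausdorff dimension at most 2 is a topological manifold of that dimension, possibly with boundary.

**(T4)** [Spa, HW] Čech cohomology $\check H^*$ of compact metric spaces takes nested intersections to direct limits and vanishes above the covering dimension. The group $\check H^1(\,\cdot\,;\mathbb Z_2)$ classifies double covers. A compact pair $(A,B)$ has an exact sequence
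$$H^k_c(A\setminus B)\to\check H^k(A)\to\check H^k(B)\to H_c^{k+1}(A\setminus B).$$
A closed nowhere dense subset of an $m$-manifold has covering dimension at most $m-1$. If a map $A\to A'$ of compact metric spaces has fibres of dimension at most 1, then $\dim A\le\dim A'+1$.

A shortest path in $M/G$ lifts, from any point over its initial point, to a geodesic orthogonal to the orbits. We call such a lift a *segment*. Kleiner's isotropy lemma says:

**(K)** *An element of $G$ that fixes an interior point of a segment fixes the whole segment.*

Otherwise, applying the element to the second part of the segment would give a broken shortest path between the two end orbits.

## 3. Circle actions

**Proposition A.** *Let $G=S^1$ act effectively and isometrically on a closed, simply connected 5-manifold $M$ with $\sec\ge0$. If the fixed point set has a 3-dimensional component $F$, then $H_2(M)$ is $0$ or $\mathbb Z$.*

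Throughout this section, put
$$W=M\setminus F,\qquad X=M/G,\qquad f=\operatorname{dist}(F,\cdot).$$
We also regard $f$ as a function on $X$. By effectiveness, $G$ acts freely on the unit normal vectors of $F$. This orients the normal bundle, so $F$ is orientable.

Since $W$ is connected, the loops $t\mapsto e^{2\pi it}x$, $0\le t\le1$, with $x\in W$, all represent the same class $\mu\in H_1(W)$.

### 3.1. Two exact sequences

**Lemma 1.**

1. *The class $\mu$ generates $H_1(W)$.*
2. *If $G$ does not act freely on $W$, then $H_2(M)$ is infinite.*
3. *If $H^3(W)$ is cyclic, then $H_2(M)$ is cyclic.*

*Proof.* By the Thom isomorphism, $H_2(M,W)\cong\mathbb Z$ is generated by a normal disc to $F$, whose boundary represents $\mu$. So there is an exact sequence
$$H_2(M)\to\mathbb Z\xrightarrow{\,1\mapsto\mu\,}H_1(W)\to0,$$
which gives (1). If $H_2(M)$ is finite, then $\mu$ generates an infinite cyclic group $H_1(W)$. But a point of $W$ fixed by $\mathbb Z_k$, $k\ge2$, would make $\mu$ divisible by $k$. This gives (2).

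For (3), consider the exact sequence
$$H_2(F)\to H_2(M)\to H_2(M,F)\xrightarrow{\ \partial\ }H_1(F)\to0.$$
By duality, $H_2(M,F)\cong H^3(W)$ is cyclic and $H_2(F)\cong\operatorname{Hom}(H_1(F),\mathbb Z)$. If $H_1(F)$ is finite, then $H_2(F)=0$ and $H_2(M)$ embeds in a cyclic group. If $H_1(F)$ is infinite, then $\partial$ is an isomorphism of infinite cyclic groups, and $H_2(M)$ is a quotient of $H_2(F)\cong\mathbb Z$. ∎

### 3.2. The free case

Let $X_0\subset X$ be the open set consisting of $F$ and the free orbits. It is a smooth Riemannian manifold with totally geodesic boundary $F$.

To see this, extend coordinates $x^i$ on $F$ by nearest point projection, and let $n$ be a local unit normal field. In the coordinates $(x,t)$, where $t=f$, the quotient metric is $dt^2+g_{ij}\,dx^idx^j$, with
$$g^{ij}(x,t)=\langle\nabla x^i,\nabla x^j\rangle\big|_{\exp(tn(x))}.$$
These functions are smooth. They are even in $t$, because $-1\in G$ sends $n$ to $-n$. So the double of $X_0$ is smooth and $F$ is totally geodesic. By O'Neill's formula, $X_0$ has $\sec\geq 0$.

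*Proof of Proposition A when $G$ acts freely on $W$.* Here $X=X_0$. By (T2), $X$ is a $D^k$-bundle over a closed manifold $\Sigma^{4-k}$, with $k\ge1$.

Replacing $F$ by its unit normal bundle turns $M$ into a principal circle bundle over $X$. We recover $M$ by collapsing each circle over $\partial X$. Over a small ball in $\Sigma$, both the disc bundle and the circle bundle are trivial. Hence $M\to\Sigma$ is a fibre bundle. Its fibre is $D^k\times S^1$ with the circles over $\partial D^k$ collapsed, which is $S^{k+1}$.

It follows that $\Sigma$ is simply connected. Also $k\neq1$, since otherwise $F=\partial X$ would be a connected double cover of $\Sigma$. So $\Sigma$ is a point or $S^2$, the fibre is 2-connected, and $H_2(M)\cong\pi_2(M)\cong\pi_2(\Sigma)$ is $0$ or $\mathbb Z$. ∎

### 3.3. The farthest set

Let $r=\max f$, $C=f^{-1}(r)\subset M$ and $C^*=C/G$. For $q\in W$, let
$$D_q=\{v\in T_qM:\ |v|=1,\ \exp_q(f(q)v)\in F\}$$
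be the set of directions of shortest geodesics to $F$. These vectors are orthogonal to the orbit of $q$. By the first variation formula, the one-sided derivative of $f$ along $w\in T_qM$ is
$$d_qf(w)=-\max_{v\in D_q}\langle v,w\rangle.\tag{$*$}$$

The next lemma is the standard first step of the soul construction [CG, GS]. We include its proof for completeness.

**Lemma 2.**

1. *The function $f$ is concave along shortest paths in $X$. In particular, $C^*$ is convex.*
2. *Restriction $H^*(W)\to\check H^*(C)$ is an isomorphism, with any coefficients.*
3. *If $G$ acts freely on $C$, then it acts freely on $W$.*

*Proof.* (1) Let $c$ be a geodesic in the interior of $X_0$. Let $\gamma:[0,\ell]\to X$ be a unit speed shortest path from $F$ to $c(0)$. By (K), $\gamma$ lies in $X_0$. Write $c'(0)=u(\ell)+a\gamma'(\ell)$, where $u$ is a parallel field orthogonal to $\gamma$. In the double of $X_0$, the curve
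$$t\mapsto\exp_{\gamma(t)}\Big(s\big(u(t)+\tfrac{at}{\ell}\gamma'(t)\big)\Big)$$
joins $F$ to $c(s)$. Its length $\lambda(s)$ is therefore at least $f(c(s))$, with equality at $s=0$. By the second variation formula,
$$\lambda''(0)=-\int_0^\ell\langle R(u,\gamma')\gamma',u\rangle\,dt\le0.$$
The same holds at every point of $c$, so $f\circ c$ is concave.

By (K), this covers all shortest paths between free orbits. A proper subarc of any shortest path is the unique shortest path between its ends. As free orbits are dense, it is a limit of shortest paths between free orbits. This proves (1).

(2), (3) Let $q\in W\setminus C$, and let $w$ be the initial vector of a segment from $q$ to an orbit in $C$. Concavity gives $d_qf(w)>0$, that is, $\langle v,w\rangle<0$ for all $v\in D_q$. This condition on $(q,w)$ is open, $G$-invariant, and convex in $w$. A partition of unity and averaging give a smooth invariant vector field on $W\setminus C$ that satisfies it.

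On compact subsets of $W\setminus C$, the function $f$ increases along this field at a rate bounded away from zero. So for $0<b<r$, the flow gives an equivariant deformation retraction of $W$ onto the compact set $\{f\ge b\}$. These sets are nested with intersection $C$, which gives (2). An element of $G$ with a fixed point in $W$ has one in each of these sets, and hence in $C$. This gives (3). ∎

### 3.4. The non-free case

For $p\in C$, let $\nu_p\subset T_pM$ be the normal space to the orbit. Let $L_p\subset\nu_p$ be the span of the initial vectors of all segments from $p$ to other orbits in $C$. Let $N_p$ be the orthogonal complement of $L_p$ in $\nu_p$. Both spaces are invariant under the isotropy group $G_p$, and
$$C\subset G\cdot\exp_p(L_p).\tag{$**$}$$

The next lemma is the key step. It takes the place of Spindeler's result that his submanifold $N$ has codimension at least two [Sp1].

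**Lemma 3.** *If $G$ does not act freely on $W$, then $\dim N_p\ge2$ for some $p\in C$.*

*Proof.* Let $p\in C$. Since $f$ is maximal at $p$, formula $(*)$ shows that $0$ lies in the convex hull of $D_p$. Write $0=\sum a_iv_i$ with $a_i>0$ and $v_i\in D_p$.

Let $w$ be the initial vector of a segment from $p$ to another orbit in $C$. Then $f$ is constant along the segment, so $\langle v_i,w\rangle\le0$ for all $i$, by $(*)$. Since $\sum a_i\langle v_i,w\rangle=0$, all these products vanish. Thus *the vectors $v_i$ in any such relation lie in $N_p$*. In particular, $N_p\ne0$.

Suppose that $\dim N_p=1$ for every $p\in C$. By the previous paragraph, the compact set
$$\widehat C=\{v\in TM|_C:\ |v|=1,\ \exp(rv)\in F,\ \exp(-rv)\in F\}$$
meets each $T_pM$, $p\in C$, in exactly the two unit vectors of $N_p$. So $\widehat C\to\widehat C/\{\pm1\}=C$ is an equivariant double cover. The action on $\widehat C$ is free: an element fixing $v$ fixes a shortest geodesic to $F$, and hence a unit normal vector of $F$.

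The class of this cover lies in
$$\check H^1(C;\mathbb Z_2)\cong\operatorname{Hom}(H_1(W),\mathbb Z_2).$$
It vanishes on the generator $\mu$, because the loop $e^{2\pi it}p$ lifts to the loop $e^{2\pi it}v$. So the cover is trivial. The connected group $G$ preserves each sheet, and therefore acts freely on $C$. By Lemma 2(3) it acts freely on $W$, a contradiction. ∎

**Lemma 4.** *If $G$ does not act freely on $W$, then $\check H^3(C)$ is cyclic.*

*Proof.* We start with a standard observation (compare [Sp2, §2.1]). Choose $q\in C$ whose isotropy group $K$ has the least order, possibly infinite. A segment from $q$ to another orbit in $C$ lies in $C$. By (K) and minimality, its interior points have isotropy exactly $K$. Hence the orbits with isotropy $K$ form a connected dense subset of $C^*$, and $K$ fixes $C$ pointwise.

Suppose first that $K\neq1$. The connected set $C$ lies in a component $B$ of the fixed point set of $K$. Since $K$ preserves orientation, $B$ is a closed connected manifold of dimension at most 3. So $H^3(B)$ is cyclic, and the claim follows from the exact sequence
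$$H^3(B)\to\check H^3(C)\to H_c^4(B\setminus C)=0.$$

Now suppose that $K=1$, and take $p$ as in Lemma 3. If $G_p$ is finite, then $\dim\nu_p=4$, so $\dim L_p\le2$. If $G_p=G$, then $\dim L_p\le3$, and $G$ acts nontrivially on $L_p$ by $(**)$, so some plane in $L_p$ meets every orbit in $L_p$. In either case, $(**)$ puts $C^*$ inside a locally Lipschitz image of a plane. By (T3), $C^*$ is a topological manifold of dimension at most 2, possibly with boundary.

The free orbits form an open, connected, dense subset of $C^*$. Removing the points of $\partial C^*$ leaves a set $Y$ that is still open, connected and dense. Let $U\subset C$ be its preimage. As a circle bundle over $Y$, it is a connected manifold without boundary of dimension at most 3. So $H^3_c(U)$ is cyclic.

By (T4), $\dim(C^*\setminus Y)\le1$, and hence $\dim(C\setminus U)\le2$. The claim follows from the exact sequence
$$H^3_c(U)\to\check H^3(C)\to\check H^3(C\setminus U)=0.\qquad∎$$

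*Proof of Proposition A when $G$ does not act freely on $W$.* By Lemmas 2(2) and 4, $H^3(W)$ is cyclic. By Lemma 1, $H_2(M)$ is cyclic and infinite. ∎

## 4. Actions of $SU(2)$

The following is a special case of the classical theory of cohomogeneity two actions [Br, Chapter IV, §8]. We give a direct proof.

**Proposition B.** *Let $G=SU(2)$ act smoothly on a closed, simply connected 5-manifold $M$. Suppose that there is a fixed circle $F$ with normal representation $\mathbb C^2$. Then $H_2(M)=0$.*

*Proof.* Put $W=M\setminus F$ and $X=M/G$. Since $F$ has codimension 4, we have $\pi_1(W)=0$ and $\pi_2(W)\cong\pi_2(M)$. Principal orbits are free, so $\dim X=2$.

By the slice theorem, $X$ is locally the cone over $S_p/G_p$, where $S_p$ is the unit normal sphere to the orbit of $p$. This one-dimensional orbit space is an arc or a circle. So $X$ is a compact surface, and $F$ is one of its boundary circles. The quotient of a simply connected manifold by a compact connected group is simply connected [Br, Chapter II, §6]. Hence $X$ is a disc and $\partial X=F$.

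For $p\in W$, the space $S_p/G_p$ is therefore a circle. If $\dim S_p\ge2$, then $S_p/G_p^0$ would be simply connected, hence an arc, and its finite quotient $S_p/G_p$ would be an arc too. So $S_p$ is a circle, and $G_p$ is finite and acts on it by rotations. This action is faithful, since free orbits are dense. Thus the non-free orbits in $W$ are isolated. None is close to $F$, so there are finitely many, say $G/\Gamma_1,\dots,G/\Gamma_m$.

If $m\ge1$, cut the open disc $W/G$ into $m$ strips, each containing one of these orbits. The preimage of the $i$-th strip deformation retracts onto $G/\Gamma_i$. The preimage of each cut is $S^3\times\mathbb R$. Van Kampen's theorem gives $\pi_1(W)\cong\Gamma_1*\dots*\Gamma_m\ne1$, a contradiction.

So $W$ is a principal $SU(2)$-bundle over an open disc, and
$$H_2(M)\cong\pi_2(W)\cong\pi_2(S^3)=0.\qquad∎$$

## 5. Proof of the Theorem

Let $c$ be the codimension of $F$, and let $p\in F$. The group $G$ acts faithfully on $T_pM=T_pF\oplus\mathbb R^c$ and trivially on $T_pF$. So $c\geq2$, and $G^0$ is a closed connected subgroup of $SO(c)$ that is transitive on $S^{c-1}$. By [MS], up to conjugacy in $O(c)$, the possibilities are:

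| $c$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $G^0$ | $SO(2)$ | $SO(3)$ | $SU(2)$, $U(2)$, $SO(4)$ | $SO(5)$ |

If $c\ge4$, then $G^0$ contains a copy of $SU(2)$ acting on $T_pM$ as $\mathbb R\oplus\mathbb C^2$. Proposition B gives $H_2(M)=0$.

If $c\le3$, then $G^0$ contains a circle whose fixed subspace in $T_pM$ has dimension 3. Proposition A shows that $H_2(M)$ is $0$ or $\mathbb Z$.

Now (T1) gives (a) and (b). ∎
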